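# Soundness of Concurrent Quantitative Separation Logic from Two Lemmas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the soundness theorem of Fesefeldt, Katoen and Noll for concurrent quantitative separation logic. Their weakest resource-safe liberal preexpectation is the greatest function $t$ that is bounded by the postexpectation at termination and for which $t\star\xi$ is a submartingale of the ordinary operational semantics, where $\xi$ is the resource invariant. This fact and a one-step locality inequality give each of the 22 proof rules in a few lines. Four rules are false as originally printed. We give counterexamples and prove those rules in the form that the original arguments require.

## 1. Introduction

Fesefeldt, Katoen and Noll [1] extend quantitative separation logic [2] to concurrent probabilistic pointer programs. Their main theorem states that their proof rules are sound.

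**Previous work.** The proof in [1] adapts Vafeiadis's step-indexed soundness proof for concurrent separation logic [3]. It uses more than thirty auxiliary results. The rules *monotonic, div, seq, while, share, concur, min* and *convex* each have their own induction on the step index. Further such inductions treat free variables, framing, and agreement with the scheduler semantics. The rules for basic commands are imported from [2], and algebraic laws for the connectives from [4].

The logics in [6, 7, 8] also combine probability and concurrency, but have different judgements. Fesefeldt's dissertation [5] returns to the subject of [1]. I have not been able to consult its text, so the comparisons below are with [1]. I recall that her Lean development of a variant of the logic uses a greatest-fixed-point definition, and I claim no novelty for that device.

**What is new.** The contribution is a simpler proof, for the definitions of [1].

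- The resource invariant $\xi$ enters only through the function $t\star\xi$, which appears on both sides of one inequality. The *share* rule becomes associativity of $\star$.
- The step index is used only in Lemma 1. The only algebraic law needed for the magic wand is adjointness.
- Locality is proved as a comparison of transition probabilities, without assertions. It passes to atomic regions by taking a limit.
- Soundness needs no construction of schedulers. It uses only the easy half of the agreement with the scheduler semantics.

The proof also closes a gap. In [1], *frame* is derived from *concur*, which requires that the program write no variable of $\xi$. The *frame* rule has no such premise, and our proof does not need it.

The ingredients are classical. They are coinduction over an operational semantics (see [9]), subinvariants and submartingales as lower bounds [10, 11], locality of commands [12], and treating the other thread as a frame [3, 13]. The only outside facts we use are the convergence theorems for sums.

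Section 2 states the definitions and the theorem. Sections 3 and 4 contain the proof.

## 2. The logic

### Expectations

A *state* $\sigma=(s,h)$ consists of a stack $s$, mapping variables to integers, and a heap $h$, a finite partial map from positive integers to integers. An *expectation* maps states to $[0,1]$. Order and arithmetic are pointwise. The letters $\xi,\pi$ denote $\{0,1\}$-valued expectations. Writing $\uplus$ for disjoint union, with $\inf\emptyset=1$, put

$$(X\star Y)(s,h)=\max_{h=h_1\uplus h_2}X(s,h_1)\,Y(s,h_2),$$

$$(\xi\mathbin{-\!\star}Y)(s,h)=\inf\{Y(s,h\uplus r): r\text{ disjoint from }h,\ \xi(s,r)=1\}.$$

The operation $\star$ is associative, commutative and monotone, and it distributes over $\max$. Its unit is $\mathsf{emp}$, the indicator of the empty heap. Moreover,

$$X\le \xi\mathbin{-\!\star}Y\iff X\star\xi\le Y, \tag{1}$$

since both sides say that $X(s,h)\le Y(s,h\uplus r)$ whenever $\xi(s,r)=1$.

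Expressions are functions of the stack, and $[b]$ is the indicator of $b$. The indicator $[e\mapsto e_0,\dots,e_k]$ says that the heap is exactly the block at address $e$ with these contents. The indicator $[e\mapsto -]$ says that it is a single cell at $e$. Substitution is $X[x:=e](s,h)=X(s[x:=e(s)],h)$.

The set $\mathrm{Vars}(X)$ consists of the variables $x$ with $X[x:=v]\ne X$ for some integer $v$, and likewise for expressions. We call $\xi$ *precise* if, for each stack, each heap has at most one subheap satisfying $\xi$. This is the weaker of the two notions of precision in [1].

### Programs

A *configuration* is a triple $c=(C,s,h)$, where $C$ is a program. Each enabled action of $c$ gives a countably supported subprobability distribution on configurations, which we call a *move* of $c$. Its missing mass is the probability of aborting. The points in its support are its *outcomes*.

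The terminated program $\downarrow$ has no move. There are four other kinds of program.

**Basic commands.** A successful move is a point mass with program $\downarrow$ and the effect shown below. The last column is used in the proof rules.

| $C$ | Effect | $\mathrm{pre}_C(Y)$ |
|---|---|---|
| $x:=e$ | set $x$ to $e(s)$ | $Y[x:=e]$ |
| $x:=\langle e\rangle$ | set $x$ to $h(e(s))$ | $\sup_v\,[e\mapsto v]\star([e\mapsto v]\mathbin{-\!\star}Y[x:=v])$ |
| $\langle e\rangle:=e'$ | store $e'(s)$ at $e(s)$ | $[e\mapsto-]\star([e\mapsto e']\mathbin{-\!\star}Y)$ |
| $\mathtt{free}(e)$ | remove the cell $e(s)$ | $Y\star[e\mapsto-]$ |
| $x:=\mathtt{new}(\vec e)$ | add a block at $v$ holding $\vec e(s)$ and set $x$ to $v$ | $\inf_v\,[v\mapsto\vec e]\mathbin{-\!\star}Y[x:=v]$ |

Allocation has one move for each positive address $v$ at which the block is free. The other commands have one move each. For lookup, mutation and disposal, that move is $0$ if $e(s)\notin\operatorname{dom}h$.

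**Control programs.** These have one move, which leaves the state unchanged.

- $\mathtt{diverge}$ goes to itself, and ${\downarrow}\parallel{\downarrow}$ goes to $\downarrow$.
- $\mathtt{if}\ b\ \mathtt{then}\ C_1\ \mathtt{else}\ C_2$ goes to $C_1$ if $b$ holds, and otherwise to $C_2$.
- $L=\mathtt{while}\ b\ \mathtt{do}\ C$ goes to $C;L$ if $b$ holds, and otherwise to $\downarrow$.
- $C_1\,[p]\,C_2$ chooses $C_1$ with probability $p(s)$, and otherwise $C_2$.

**Compositions.** For $C\ne{\downarrow}$, the moves of $C;D$ are those of $C$, with each outcome program $E$ replaced by $E;D$. The moves of ${\downarrow};D$ are those of $D$. Unless both threads are $\downarrow$, the moves of $C_1\parallel C_2$ are those of either thread, with the other thread carried along.

**Atomic regions.** We first define runs. A *scheduler* chooses an enabled action as a function of the history, and a configuration with no move stays where it is. Given a scheduler and an initial configuration, let $\rho_n$ be the subdistribution after $n$ steps. The monotone limits

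$$\tau(\sigma')=\lim_n\rho_n(\downarrow,\sigma'),\qquad d=\lim_n\rho_n\{\text{program}\ne{\downarrow}\}$$

are the probability of terminating in $\sigma'$ and the probability of neither terminating nor aborting.

A program is *tame* if it contains no allocation and no $\parallel$. Its runs need no scheduler. For tame $C$, the configuration $(\mathtt{atomic}\{C\},\sigma)$ has one move. It puts mass $\tau(\sigma')$ on $(\downarrow,\sigma')$ and mass $d$ on $(\mathtt{diverge},\sigma)$, where $\tau,d$ belong to the run from $(C,\sigma)$. For other $C$ there is no move. This definition is by recursion on the nesting depth of atomic regions.

**Bookkeeping.** Let $\mathrm{Write}(C)$ be the finite set of variables assigned in $C$. Let $\mathrm{Vars}(C)$ consist of these and the variables of its expressions. We write $C\mathrel{\#}Z$ for $\mathrm{Write}(C)\cap\mathrm{Vars}(Z)=\emptyset$, also when $Z$ is a list of objects.

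- **(B1)** A move of $C$ changes only variables in $\mathrm{Write}(C)$. It preserves tameness and does not increase $\mathrm{Write}$, $\mathrm{Vars}$ or the nesting depth.
- **(B2)** If $x\notin\mathrm{Vars}(C)$, the moves of $(C,s[x:=v],h)$ are those of $(C,s,h)$ with $x$ set to $v$ in every outcome.
- **(B3)** If $C$ is *non-probabilistic*, meaning that it contains no $[p]$, each move is $0$ or a point mass with a non-probabilistic program.
- **(B4)** Whether $(C,s,h)$ has a move depends only on $C$.

These facts can be read off the clauses above. For an atomic region, (B1)–(B3) are inherited from the steps of its body. For (B4), note that a finite heap always leaves room to allocate.

### The two transformers

Write $\mu(t)=\sum_c\mu(c)t(c)$. For a nonempty set $\mathcal S$ of schedulers, the weakest liberal preexpectation is

$$\mathsf{wlp}^{\mathcal S}_C(Y)(\sigma)=\inf_{\mathcal S}\,\bigl(\tau(Y)+d\bigr),$$

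where the runs start at $(C,\sigma)$. This formula makes sense for every bounded $Y\ge0$. We omit $\mathcal S$ when it contains all schedulers.

A *family* $t$ maps configurations to $[0,1]$, so it consists of one expectation $t_C$ for each program $C$. Operations act on each program separately; for example, $(t\star Z)_C=t_C\star Z$. Put

$$S_C(t)(\sigma)=\inf\{\mu(t):\mu\text{ is a move of }(C,\sigma)\}.$$

Given $Y$ and $\xi$, define families $w^n$ by

$$w^0=1,\qquad w^{n+1}_\downarrow=Y,\qquad w^{n+1}_C=\xi\mathbin{-\!\star}S_C(w^n\star\xi)\quad(C\ne{\downarrow}). \tag{2}$$

Let $W(Y,\xi)=\lim_n w^n$. Then $W_C(Y,\xi)$ is the weakest resource-safe liberal preexpectation $\mathsf{wrlp}[\![C]\!](Y\mid\xi)$ of [1]. We abbreviate $X\le W_C(Y,\xi)$ by $\xi\models\{X\}\,C\,\{Y\}$.

A *terminating atom* is a program $C\ne{\downarrow}$ all of whose outcomes have program $\downarrow$.

### The theorem

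**Theorem.** *For every rule below, if the premises hold, then so does the conclusion.*

A triple without a displayed invariant has invariant $\xi$. The index $i$ ranges over $1,2$, and $p$ is a $[0,1]$-valued expression. We write $J$ for $\{X\}C\{Y\}$ and $J'$ for $\{X'\}C\{Y'\}$.

| Rule | Premises | Conclusion |
|---|---|---|
| term | none | $\{Y\}\,{\downarrow}\,\{Y\}$ |
| assign†, look†, mut, disp, alloc† | $C$ basic, $X\le\mathrm{pre}_C(Y)$, $C\mathrel{\#}\xi$ | $J$ |
| if | $\{X_i\}C_i\{Y\}$ | $\{[b]X_1+[\neg b]X_2\}\ \mathtt{if}\ b\ \mathtt{then}\ C_1\ \mathtt{else}\ C_2\ \{Y\}$ |
| p-choice | $\{X_i\}C_i\{Y\}$ | $\{pX_1+(1-p)X_2\}\ C_1\,[p]\,C_2\ \{Y\}$ |
| div | none | $\{X\}\ \mathtt{diverge}\ \{Y\}$ |
| seq | $J$, $\{Y\}D\{Z\}$ | $\{X\}\ C;D\ \{Z\}$ |
| while | $I\le[b]X+[\neg b]Y$, $\{X\}C\{I\}$ | $\{I\}\ \mathtt{while}\ b\ \mathtt{do}\ C\ \{Y\}$ |
| atom | $\mathsf{emp}\models\{X\star\xi\}C\{Y\star\xi\}$, $C$ a terminating atom | $J$ |
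| atomic† | $\mathsf{emp}\models\{X\star\xi\}C\{Y\star\xi\}$ | $\{X\}\ \mathtt{atomic}\{C\}\ \{Y\}$ |
| share | $\xi\star\pi\models\{X\}C\{Y\}$ | $\{X\star\pi\}C\{Y\star\pi\}$ |
| frame | $J$, $C\mathrel{\#}Z$ | $\{X\star Z\}C\{Y\star Z\}$ |
| concur | $\{X_i\}C_i\{Y_i\}$, $C_i\mathrel{\#}(C_{3-i},Y_{3-i},\xi)$ | $\{X_1\star X_2\}\ C_1\parallel C_2\ \{Y_1\star Y_2\}$ |
| monotonic | $X\le X'$, $J'$, $Y'\le Y$ | $J$ |
| max | $J$, $J'$ | $\{\max(X,X')\}C\{\max(Y,Y')\}$ |
| min | $J$, $J'$, $\xi$ precise, $C$ non-probabilistic | $\{\min(X,X')\}C\{\min(Y,Y')\}$ |
| convex | $J$, $J'$, $\xi$ precise, $C\mathrel{\#}p$ | $\{pX+(1-p)X'\}C\{pY+(1-p)Y'\}$ |
| wlp–wrlp | $\mathsf{emp}\models\{X\}C\{Y\}$ | $X\le\mathsf{wlp}^{\mathcal S}_C(Y)$ |
| superlin | $X\le\mathsf{wlp}^{\mathcal S}_C(Y)$, $X'\le\mathsf{wlp}^{\mathcal S}_C(Y')$, $a\ge0$, $d=0$ for all runs of $C$ under $\mathcal S$ | $aX+X'\le\mathsf{wlp}^{\mathcal S}_C(aY+Y')$ |

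### Necessary corrections

The four rules marked † differ from the figures in the arXiv version of [1], where they are false.

*Assign, look and alloc* are printed without the premise $C\mathrel{\#}\xi$, which is vacuous for *mut* and *disp*. Take $\xi=[x=0]\cdot\mathsf{emp}$, $s(x)=0$ and $h=\{1\mapsto1\}$. Let $C$ be $x:=1$, $x:=\langle1\rangle$ or $x:=\mathtt{new}(0)$. Then $\mathrm{pre}_C(1)(s,h)=1$. Every outcome has $x\ne0$, so $W_C(1,\xi)(s,h)=0$. The proof in [1] uses the missing premise when it applies its framing lemma to $\xi$.

*Atomic* is printed with $X$ instead of $X\star\xi$ in its premise. Take $C={\downarrow}$ and $Y=\mathsf{emp}$, and let $X=\xi$ say that the heap has exactly one cell. The printed premise holds. The conclusion would give $\xi\star\xi\le\xi$, which is false. Our version is the one proved in the appendix of [1].

We have also made explicit that $\downarrow$ is not a terminating atom. Otherwise *atom* would fail for $X=1$ and $Y=\xi=0$.

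## 3. Two lemmas

A *$(Y,\xi)$-certificate* is a family $t$ with $t_\downarrow\le Y$ such that, for every program $C$,

$$t_C\star\xi\ \le\ S_C(t\star\xi). \tag{3}$$

In words, no move decreases the mean of $t\star\xi$. Inequality (3) is automatic if $t_C=0$ or if $C$ has no move.

**Lemma 1.** *The family $W=W(Y,\xi)$ is the greatest $(Y,\xi)$-certificate. Moreover, $W_\downarrow=Y$, and for $C\ne{\downarrow}$,*

$$X\star\xi\le S_C(W\star\xi)\quad\Longrightarrow\quad X\le W_C. \tag{4}$$

*Proof.* The recursion (2) is monotone and starts at $1$. Hence $w^n$ decreases to $W$, and $W_\downarrow=Y$. For $C\ne{\downarrow}$, (1) gives

$$X\le w^{n+1}_C\iff X\star\xi\le S_C(w^n\star\xi). \tag{5}$$

Since $W\le w^n$ for all $n$, this proves (4). If $t$ is a certificate and $t\le w^n$, then (5) gives $t\le w^{n+1}$. So every certificate is at most $W$.

Finally, take $X=W_C$ in (5). For every move $\mu$ of $c=(C,s,h)$ we get $(W\star\xi)(c)\le\mu(w^n\star\xi)$. A heap has finitely many splittings, so $w^n\star\xi\to W\star\xi$ pointwise. Bounded convergence now gives (3) for $W$. ∎

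**Lemma 2.** *If no move of $C$ changes a variable in $\mathrm{Vars}(Z)$, then $S_C(t)\star Z\le S_C(t\star Z)$ for every family $t$.*

The hypothesis holds if $C\mathrel{\#}Z$, and it holds for every control program.

*Proof.* Write $c\uplus f$ for the configuration $c$ with the heap $f$ added. We claim, for all programs $C$, that for every move $\nu$ of $(C,s,h\uplus f)$ there is a move $\mu$ of $(C,s,h)$ with

$$\mu(c)\le\nu(c\uplus f)\quad\text{for all }c. \tag{6}$$

The right side is read as $0$ if the heaps overlap. We use induction on the nesting depth, and then on $C$.

- Assignments and control moves ignore the heap.
- A lookup, mutation or disposal either aborts on $h$, so that $\mu=0$, or acts in the same way on $h$ and $h\uplus f$.
- A block that is free in $h\uplus f$ is free in $h$, so $\mu$ can allocate the same block.
- For a composition, apply the induction hypothesis to the component that moves.
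- For an atomic region, let $\rho_n$ and $\rho'_n$ describe the runs of its body from $(s,h)$ and $(s,h\uplus f)$. All configurations on these runs have smaller depth and at most one move. By induction and (B4), each transition $c\to c'$ of the first run is at most as likely as $c\uplus f\to c'\uplus f$. Multiplying along paths and summing gives $\rho_n(c)\le\rho'_n(c\uplus f)$. In the limit, $\tau(\sigma)\le\tau'(\sigma\uplus f)$ and $d\le d'$, which is (6).

Now assume the hypothesis of the lemma, and take $\nu,\mu$ as in (6). The stack $s'$ of an outcome of $\mu$ differs from $s$ in finitely many variables, none in $\mathrm{Vars}(Z)$. Thus $Z(s',f)=Z(s,f)$. Summing over the outcomes $c$ of $\mu$,

$$\nu(t\star Z)\ \ge\ \sum_c\mu(c)\,(t\star Z)(c\uplus f)\ \ge\ \mu(t)\,Z(s,f)\ \ge\ S_C(t)(s,h)\,Z(s,f).$$

Take the infimum over $\nu$, and then the maximum over the splittings $h\uplus f$ of a given heap. ∎

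## 4. Proof of the theorem

Throughout, $U=W(Y,\xi)$ and $U'=W(Y',\xi)$. By Lemma 1, we can prove a triple about $C$ either by using (4) or by giving a certificate $t$ with $t_C$ at least the preexpectation.

A family specified only on some programs is $0$ on the rest. We shall restrict families to the programs $D$ with $D\mathrel{\#}Z$, to those with $x\notin\mathrm{Vars}(D)$, or to the non-probabilistic ones. By (B1) and (B3), each of these classes is closed under moves, so restriction does not affect (3) inside the class.

### 4.1 Single steps

**term.** We have $U_\downarrow=Y$.

**div.** The family $t_{\mathtt{diverge}}=1$ is a certificate, since the only move is a self-loop. Hence $U_{\mathtt{diverge}}=1$.

**assign, look, mut, disp, alloc, if, p-choice.** Let $C$ be the program in the conclusion. Lemma 2 gives $S_C(U)\star\xi\le S_C(U\star\xi)$, so $S_C(U)\le U_C$ by (4). It remains to evaluate $S_C(U)$.

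For *if*, it is $[b]U_{C_1}+[\neg b]U_{C_2}$. For *p-choice*, it is $pU_{C_1}+(1-p)U_{C_2}$. In both cases the premises give $X_i\le U_{C_i}$.

For a basic command, it is $\mathrm{pre}_C(Y)$. This is immediate for assignment. For lookup, mutation and disposal, both quantities are $0$ if the cell $e(s)$ is absent. Otherwise $\star$ removes that cell, and the wand, if present, puts it back with its final content. For lookup, only $v=h(e(s))$ contributes. The result is $Y$ at the outcome. For allocation, each available address $v$ contributes $Y$ at the corresponding outcome, and every other $v$ contributes $\inf\emptyset=1$.

**atom.** Let $V=W(Y\star\xi,\mathsf{emp})$. All outcomes of $C$ have program $\downarrow$, and $V_\downarrow=U_\downarrow\star\xi$. Hence

$$X\star\xi\le V_C\le S_C(V)=S_C(U\star\xi),$$

and (4) applies.

### 4.2 Structural rules

**monotonic, max.** If $Y'\le Y$, then $U'$ is a $(Y,\xi)$-certificate, so $U'\le U$. This proves *monotonic*. Applying it to each premise of *max* bounds both $X$ and $X'$ by $W_C(\max(Y,Y'),\xi)$.

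**share.** Let $V=W(Y,\xi\star\pi)$. Since $(V\star\pi)\star\xi=V\star(\xi\star\pi)$, the family $V\star\pi$ is a $(Y\star\pi,\xi)$-certificate.

**frame.** If $D\mathrel{\#}Z$, then (3) and Lemma 2 give

$$U_D\star Z\star\xi\ \le\ S_D(U\star\xi)\star Z\ \le\ S_D(U\star Z\star\xi). \tag{7}$$

So $U\star Z$, restricted to these programs, is a $(Y\star Z,\xi)$-certificate.

**min, convex.** Let $\xi$ be precise. Then $(t_D\star\xi)(s,h)=t_D(s,h\setminus r)$ if $h$ has a (necessarily unique) subheap $r$ satisfying $\xi$, and it is $0$ otherwise. So $t\mapsto t\star\xi$ commutes with minima and with $p$-weighted averages.

Put $u=U\star\xi$ and $u'=U'\star\xi$, and let $\mu$ be a move of $c=(D,s,h)$. If $D$ is non-probabilistic, (B3) gives

$$\min(u,u')(c)\le\min(\mu(u),\mu(u'))=\mu(\min(u,u')).$$

If $D\mathrel{\#}p$, then $p$ has the value $p(s)$ at all outcomes, so

$$(pu+(1-p)u')(c)\le p(s)\mu(u)+(1-p(s))\mu(u')=\mu(pu+(1-p)u').$$

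Thus $\min(U,U')$ and $pU+(1-p)U'$, restricted to the respective classes, are the required certificates.

### 4.3 Parallel composition

We first show that

$$\mathrm{Vars}(U_D)\subseteq\mathrm{Vars}(D,Y,\xi). \tag{8}$$

Let $x\notin\mathrm{Vars}(Y,\xi)$, and substitute $x:=v$ in (3) for $U$. By (B2), the family $U[x:=v]$, restricted to programs $D$ with $x\notin\mathrm{Vars}(D)$, is a $(Y,\xi)$-certificate. For such $D$ we therefore have $U_D(s[x:=v],h)\le U_D(s,h)$ for all $s,h,v$. Exchanging the two values of $x$ gives equality, which proves (8).

**concur.** Let $U^i=W(Y_i,\xi)$. Call a pair $(D_1,D_2)$ *compatible* if $D_i\mathrel{\#}(D_{3-i},Y_{3-i},\xi)$ for both $i$. By (B1), a move of either thread preserves compatibility. Define

$$t_\downarrow=Y_1\star Y_2,\qquad t_{D_1\parallel D_2}=U^1_{D_1}\star U^2_{D_2}\quad\text{for compatible pairs}.$$

At ${\downarrow}\parallel{\downarrow}$, (3) is an equality. Any other move $\nu$ of $(D_1\parallel D_2,\sigma)$ comes from a move $\mu$ of one thread, say $D_1$. Put $Z=U^2_{D_2}$. Compatibility and (8) give $D_1\mathrel{\#}Z$. By (7),

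$$(t_{D_1\parallel D_2}\star\xi)(\sigma)=(U^1_{D_1}\star Z\star\xi)(\sigma)\le\mu(U^1\star Z\star\xi)=\nu(t\star\xi).$$

So $t$ is a $(Y_1\star Y_2,\xi)$-certificate, and $X_1\star X_2\le t_{C_1\parallel C_2}$.

### 4.4 Sequencing and loops

Suppose a family $t$ satisfies (3) at a program $D$, that $Y\le t_D$, and that $U_E\le t_{E;D}$ for all programs $E$. Then

$$U_E\star\xi\le S_{E;D}(t\star\xi)\quad\text{for all }E. \tag{9}$$

Indeed, for $E\ne{\downarrow}$ the right side is at least $S_E(U\star\xi)\ge U_E\star\xi$. For $E={\downarrow}$ it equals $S_D(t\star\xi)\ge t_D\star\xi\ge Y\star\xi$.

**seq.** Let $V=W(Z,\xi)$. Put $t_{E;D}=\max(V_{E;D},U_E)$ for all $E$, and $t=V$ on all other programs. Since $t\ge V$, we have $V_F\star\xi\le S_F(t\star\xi)$ for every program $F$. In particular, (3) holds at $D$, and $t_D=V_D\ge Y$. So (9) bounds the other argument of each maximum. Hence $t$ is a $(Z,\xi)$-certificate, and $X\le U_C\le t_{C;D}$.

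**while.** Let $L$ be the loop. Put $t_\downarrow=Y$, $t_L=I$, and $t_{E;L}=W_E(I,\xi)$ for all $E$. The premises give

$$t_L\le[b]\,t_{C;L}+[\neg b]\,t_\downarrow=S_L(t).$$

Since $L$ is a control program, Lemma 2 gives (3) at $L$. Then (9), with $I$ in place of $Y$, gives (3) at every $E;L$. So $t$ is a $(Y,\xi)$-certificate.

### 4.5 Whole runs

**wlp–wrlp.** Let $u=W(Y,\mathsf{emp})$. By (3), no move decreases the mean of $u$. Under any scheduler, $\rho_n(u)$ is therefore nondecreasing in $n$. For a run from $(C,\sigma)$, the facts $u_\downarrow=Y$ and $u\le1$ give

$$X(\sigma)\le\rho_0(u)\le\rho_n(u)\le\tau(Y)+\rho_n\{\text{program}\ne{\downarrow}\}\ \longrightarrow\ \tau(Y)+d.$$

Take the infimum over $\mathcal S$.

**atomic.** Let $A=\mathtt{atomic}\{C\}$. By (4), it suffices to show that $X\star\xi\le S_A(U\star\xi)$. If $C$ is not tame, the right side is $1$. Otherwise take $\sigma$ with $(X\star\xi)(\sigma)>0$. Then $(U_{\mathtt{diverge}}\star\xi)(\sigma)=(1\star\xi)(\sigma)=1$, so

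$$S_A(U\star\xi)(\sigma)=\tau(Y\star\xi)+d=\mathsf{wlp}_C(Y\star\xi)(\sigma)\ge(X\star\xi)(\sigma).$$

The last step is *wlp–wrlp* applied to the premise.

**superlin.** Fix an initial state $\sigma$ and a scheduler in $\mathcal S$. Since $d=0$,

$$(aX+X')(\sigma)\le a\,\tau(Y)+\tau(Y')=\tau(aY+Y').$$

Take the infimum over $\mathcal S$.

This completes the proof of the theorem. ∎

## 5. Two by-products

Two further theorems of [1] follow from the same tools. Neither was used above.

**Proposition 3.** $W_C(Y,\mathsf{emp})=\mathsf{wlp}_C(Y)$.

*Proof.* The rule *wlp–wrlp* gives $\le$. For the converse, put $u_C=\mathsf{wlp}_C(Y)$, so that $u_\downarrow=Y$. Let $\mu$ be a move of $c$, and let $\varepsilon>0$. Consider the scheduler that plays $\mu$ and then, from each outcome, follows a scheduler within $\varepsilon$ of the infimum there. It shows that $u(c)\le\mu(u)+\varepsilon$. So $u$ is a $(Y,\mathsf{emp})$-certificate, and Lemma 1 applies. ∎

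Now let $C$ be non-probabilistic and $Y$ be $\{0,1\}$-valued. Vafeiadis's safety predicate, as used in [1], is defined as follows. The predicate $\mathrm{safe}_0$ always holds. The predicate $\mathrm{safe}_{n+1}(C,s,h)$ holds if both of these conditions do:

1. If $C={\downarrow}$, then $Y(s,h)=1$.
2. If $h,r,f$ are pairwise disjoint and $\xi(s,r)=1$, then every move of $(C,s,h\uplus r\uplus f)$ is a point mass at some $(C',s',h'\uplus r'\uplus f)$ with $\xi(s',r')=1$ and $\mathrm{safe}_n(C',s',h')$.

**Proposition 4 (conservativity).** *For $\{0,1\}$-valued $X$, we have $\xi\models\{X\}C\{Y\}$ if and only if $X(s,h)=1$ implies $\mathrm{safe}_n(C,s,h)$ for all $n$.*

*Proof.* A subprobability distribution that dominates a point mass equals it. By (6), condition 2 for empty $f$ therefore implies condition 2 for every $f$. With $f$ empty, the two conditions are exactly the recursion for the statement $w^{n+1}_C(s,h)=1$, by (2) and (B3). By induction, $\mathrm{safe}_n(C,s,h)$ holds if and only if $w^n_C(s,h)=1$. Since $W=\inf_n w^n$, the claim follows. ∎
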